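# The sharp interface limit of monostable and ignition equations in periodic media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a reaction-diffusion-advection equation with periodic coefficients, whose reaction is monostable (without the KPP assumption) or of ignition type. Let $c^*(n)$ be the minimal speed of pulsating fronts. We prove that a solution issued from an arbitrary set reaches each point at the time $T$ predicted by the motion with normal velocity $c^*(n)$, up to an error $O(T^{2/3}\log^{1/3}T)$ which is uniform in the set. This yields the sharp interface limit, with a rate, and with no convexity assumption on the set or on the speed. When $0$ is linearly unstable, the same estimate holds for every initial datum, and $T$ then solves an obstacle problem built on the linearized equation. An example shows that the limit motion of a monostable equation can be far from Huygens' principle.

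## 1. Introduction

This paper concerns the large-scale behavior of the solutions of

$$\partial_tu=\mathcal Lu+f(x,u),\qquad \mathcal Lu:=\operatorname{div}(A(x)\nabla u)+q(x)\cdot\nabla u,\qquad t>0,\ x\in\mathbb R^N,\tag{1}$$

with periodic coefficients and a measurable initial datum $0\le u_0\le1$. A planar datum facing the direction $n$ spreads at the minimal speed $c^*(n)$ of pulsating fronts. Alfaro and Giletti [1] proved that $c^*$ is continuous and that this spreading is uniform in $n$. Their aim was to show that a large curved interface moves with normal velocity $c^*(n)$, and they did so in [2] for smooth convex initial sets.

We establish this law for all initial sets, with an algebraic error. When $0$ is linearly unstable, we also locate the solution issued from any initial datum, whatever its size, geometry or decay.

### 1.1. Main assumptions

We work in the setting of [1]. The coefficients are periodic in $x$ with respect to a lattice $\mathcal Z=\prod_iL_i\mathbb Z$, with cell $\mathcal C$ of diameter $d$. The matrix field $A$ is $C^3$ and symmetric, with $A\ge a_1I$ for some $a_1>0$. The field $q$ has Hölder continuous first derivatives, zero divergence and zero mean.

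**Assumption 1.1.** The function $f\ge0$ is Lipschitz continuous on $\mathbb R^N\times[0,1]$, and $f(\cdot,1)\equiv0$. There are $\theta\in[0,1)$ and $\rho\in(0,1)$ such that:

1. $f(\cdot,u)\equiv0$ for $0\le u\le\theta$, and $\max f(\cdot,u)>0$ for $\theta<u<1$;
2. $f(x,\cdot)$ is nonincreasing on $[1-\rho,1]$;
3. if $\theta=0$, then $f$ has Hölder continuous first derivatives and $\partial_{uu}f$ is continuous.

The equation is *monostable* if $\theta=0$, and of *ignition* type otherwise. We set $m:=\partial_uf(\cdot,0)\ge0$. The state $0$ is linearly unstable exactly when $m\not\equiv0$.

### 1.2. Comments and related results

For compactly supported data, the invaded region is asymptotically a dilate of the Wulff shape of $c^*$ [10, 17, 18]. For KPP reactions much more is known, because the linearized equation drives the propagation. We refer to [15, 21] for general initial sets, to [12] for the logarithmic delay, and to [13] for slowly decaying data.

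Beyond the KPP class, the closest works are the following.

- Lin and Zlatoš [14] proved, for $\mathcal L=\Delta$, the sharp interface limit for periodic ignition reactions and all open sets. For periodic monostable reactions they removed the smoothness assumption of [2], but kept the convexity of the set. Their results give no rate.
- Guo, Hamel and Rossi [11] recently proved Huygens' principle for unbounded initial sets, with an error $o(t)$, for KPP, ignition and bistable reactions. They assume that $c^*$ is the support function of its Wulff shape, and show that their conclusion fails otherwise.
- Zhang and Zlatoš [19] obtained algebraic rates for a class of random ignition reactions, for convex sets and $N\le3$.

To our knowledge, the monostable case with nonconvex sets was open, and no rate was known for general sets in the periodic ignition case.

The difficulty is the following. An infimum of planar fronts confines convex sets only, so general sets call for local comparisons with planar solutions. But a monostable reaction amplifies small errors, and the solution ahead of the interface depends on its whole past. We overcome this by using as a barrier the sum of a *local* nonlinear planar solution and a *global* linear solution, which is fed by a source in the region already invaded.

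Several ingredients are borrowed. Localization by finite speed of propagation is as in [14, 18], and the absorption of errors by a time shift goes back to [9]. Working slightly above the ignition temperature is an idea from [20]. The passage from a one-step estimate to a global one follows the error analysis of monotone schemes [7].

## 2. Main results

### 2.1. Spreading properties: known results

**Theorem 2.1** ([1, 4, 18]). *For each $n\in\mathbb S^{N-1}$, the pulsating fronts of (1) in the direction $n$ have a minimal speed $c^*(n)>0$, and the following hold.*

*(a) Suppose that $\sup u_0<1$, that $u_0=0$ for large $x\cdot n$, and that $\liminf_{x\cdot n\to-\infty}u_0>\theta$. As $t\to\infty$, $u\to1$ uniformly in $\{x\cdot n\le ct\}$ if $c<c^*(n)$, and $u\to0$ uniformly in $\{x\cdot n\ge ct\}$ if $c>c^*(n)$.*

*(b) The map $n\mapsto c^*(n)$ is continuous.*

*(c) For each $\mu_0\in(\theta,1)$ there is $r(\mu_0)$ such that, if $u_0\ge\mu_0$ on a ball of radius $r(\mu_0)$, then $u(t,\cdot)\to1$ locally uniformly.*

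For (c), see [18, Theorem 2.3] and [1, Sections 5 and 7]. We enlarge $r(\mu_0)$ by $d$, so that by periodicity the convergence is uniform with respect to the center of the ball. No other property of pulsating fronts will be used.

### 2.2. Spreading properties: general initial data

Define

$$H(p):=|p|\,c^*(p/|p|),\qquad H(0):=0,\qquad \|z\|:=\max_{|n|=1}\frac{z\cdot n}{c^*(n)}.$$

The Wulff shape is $W=\{\|z\|\le1\}$. We call *admissible* a continuous viscosity subsolution of $H(\nabla\varphi)\le1$ in $\mathbb R^N$. Admissible functions satisfy

$$\varphi(x)-\varphi(y)\le\|x-y\|,\tag{2}$$

and their class is stable under finite-valued suprema and locally uniform limits.

For $g:\mathbb R^N\to[0,+\infty]$ with $g\not\equiv+\infty$, let $T_g\ge0$ be the **largest admissible function below $g$**. We write $T_\Omega$ when $g=0$ on $\Omega$ and $g=+\infty$ elsewhere. By Perron's method, $H(\nabla T_\Omega)=1$ outside $\overline\Omega$. Thus $\{T_\Omega\le t\}$ is the generalized motion of $\Omega$ with normal velocity $c^*(n)$. If $H$ is convex, then $T_g(x)=\inf_y\{g(y)+\|x-y\|\}$, which is Huygens' principle.

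We set
$$\mathcal R(s):=(2+s)^{2/3}\log^{1/3}(2+s).$$

**Theorem 2.2 (Arbitrary initial sets).** *Let $\mu_0\in(\theta,1)$ and $\delta\in(0,1)$. There is $C$, depending only on $\mu_0$, $\delta$ and the equation, such that the following hold for every nonempty $\Omega\subset\mathbb R^N$, with $T=T_\Omega$.*

*(i) If $u_0\ge\mu_0$ on $\Omega+B_{r(\mu_0)}$, then*
$$u(t,x)\ge1-\delta\quad\text{whenever}\quad t\ge T(x)+C\mathcal R(T(x)).\tag{3}$$

*(ii) If $u_0=0$ outside $\Omega$, then*
$$u(t,x)\le\delta\quad\text{whenever}\quad1\le t\le T(x)-C\mathcal R(T(x)).\tag{4}$$

**Theorem 2.3 (Arbitrary initial data).** *Assume that $m\not\equiv0$. Let $u_0$ be any initial datum which is not zero almost everywhere. Let $w$ solve $\partial_tw=\mathcal Lw+mw$ with $w(0)=u_0$, and set*
$$g(x):=\inf\{t\ge1:\ w(t,x)\ge1\}.$$
*Then (3) and (4) hold with $T=T_g$, and with $C$ depending only on $\delta$ and the equation.*

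So the datum acts only through the linearized equation, and the rest of the nonlinearity acts only through $c^*$. This covers pulled, pushed and accelerating invasions, which may coexist in one solution.

**Corollary 2.4 (Level sets).** *Suppose that $\mu_0\mathbf 1_{\Omega+B_{r(\mu_0)}}\le u_0\le\mathbf 1_{\Omega+B_D}$, and let $\lambda\in(0,1)$. For large $t$, the Hausdorff distance between $\{u(t,\cdot)>\lambda\}$ and $\{T_\Omega\le t\}$ is at most $C\mathcal R(t)$, where $C$ does not depend on $\Omega$.*

The rescaled solution $u^\varepsilon(t,x)=u(t/\varepsilon,x/\varepsilon)$ solves

$$\partial_tu^\varepsilon=\varepsilon\operatorname{div}\big(A(x/\varepsilon)\nabla u^\varepsilon\big)+q(x/\varepsilon)\cdot\nabla u^\varepsilon+\varepsilon^{-1}f(x/\varepsilon,u^\varepsilon).\tag{5}$$

**Corollary 2.5 (Sharp interface limit).** *Let $\Omega\ne\emptyset$ be open. Let $u^\varepsilon$ solve (5) with a fixed datum which vanishes outside $\Omega$, and whose infimum on each compact subset of $\Omega$ exceeds $\theta$. Then $u^\varepsilon\to1$ locally uniformly in $\{t>T_\Omega(x)\}$, and $u^\varepsilon\to0$ locally uniformly in $\{0<t<T_\Omega(x)\}$.*

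*Suppose moreover that $\Omega$ is bounded and Lipschitz, and that the infimum of the datum on $\Omega$ exceeds $\theta$. Then, for $t$ in a compact subset of $(0,\infty)$ and $\varepsilon$ small,*
$$\delta<u^\varepsilon(t,x)<1-\delta\quad\Longrightarrow\quad|t-T_\Omega(x)|\le C(\varepsilon|\log\varepsilon|)^{1/3}.$$

The exponent $1/3$ is the one obtained in [6] for nonconvex first-order Hamilton–Jacobi equations. We do not claim that it is optimal here. The viscous result [16] suggests that $1/2$ may be attainable.

It is known that $H$ may be nonconvex for ignition reactions ([5], as observed in [14]) and for bistable ones [8]. The next result shows that this also happens, to any extent, when $0$ is linearly unstable.

**Theorem 2.6 (Nonconvex speeds).** *Let $N\ge2$ and $\mathcal L=\Delta$. For every $M>0$ there is a smooth monostable reaction $f=b(x)f_1(u)$, with $b>0$ periodic and $f_1'(0)>0$, such that*
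$$H(e_1+e_2)\ge M\big(H(e_1)+H(e_2)\big).$$

For $M>1$, a half-space with normal $e_1+e_2$ therefore moves at least $M$ times faster than Huygens' principle predicts.

Sections 3 and 4 study the linearized equation and planar solutions. The main barrier is built in Section 5. Estimates (3) and (4) are proved in Sections 6 and 7, and Theorem 2.6 in Section 8.

## 3. The linearized equation

### 3.1. Notation and basic tools

Constants $C,c>0$ may change from line to line. They never depend on $u_0$, $\Omega$, $n$, or the large parameter $\tau$ introduced below.

We extend $f$ by $0$ outside $[0,1]$ and call $L_f$ its Lipschitz constant in $u$. In both the monostable and the ignition case,

$$|f(x,v)-f(x,u)-m(x)(v-u)|\le Cv(v-u),\qquad0\le u\le v\le1.\tag{6}$$

If $P_t$ denotes the semigroup of $\mathcal L+m$, then

$$e^{-L_ft}P_tu(s)\le u(s+t)\le e^{L_ft}P_tu(s).\tag{7}$$

Fix $\mu\in(\max\{\theta,1-\rho\},1)$ and $r_0>\max\{r(\mu),2d\}$. By Theorem 2.1(c), a ball of radius $r_0$ on which $u\ge\mu$ gains one unit of radius in a bounded time. Iterating, we find $c_1>0$ such that

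$$u(t)\ge\mu_0\text{ on }B_{r(\mu_0)}(x)\ \Longrightarrow\ u(t+s,y)\ge1-\delta\ \text{ for }s\ge C(\mu_0,\delta)+|y-x|/c_1.\tag{8}$$

We use the Harnack inequality [3] in the following form. If $h\ge0$ solves $\partial_th=\mathcal Lh+b(t,x)h$ for $t>0$, with $|b|\le L_f$, then

$$h(s,y)\le h(t,x)\exp\Big(C\Big(1+t-s+\frac{|x-y|^2}{t-s}\Big)\Big),\qquad1\le s<t.\tag{9}$$

It applies to $u$. By difference quotients, it also applies to $\partial_tu$ when $u$ is nondecreasing in time.

**Lemma 3.1 (Localization).** *There is $M_0\ge1+\max c^*$ with the following property. Let $\tau\ge1$ and $s\le2\tau$. Let $u_1\le1$ be a subsolution and $u_2\ge0$ a supersolution of (1) in $(0,s]\times B_{M_0\tau}(x_0)$, with $u_1\le u_2$ at $t=0$. Then $u_1(s,x_0)\le u_2(s,x_0)+e^{-\tau}$.*

*Proof.* For $C$ large, $u_2+\exp\big(Ct+\sqrt{1+|x-x_0|^2}-M_0\tau\big)$ is a supersolution, and it exceeds $1$ on the lateral boundary. Take $M_0\ge2C+2$. ∎

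For $\xi\in\mathbb R^N$, the periodic principal eigenvalue problem provides a solution
$$E_\xi(t,x)=\phi_\xi(x)\,e^{-\xi\cdot x+\kappa(\xi)t}$$
of the linearized equation. Here $\phi_\xi>0$ is periodic, and $\kappa(\xi)$ and $\phi_\xi$ are smooth in $\xi$. With $G=\nabla\log\phi_\xi-\xi$, we have $\kappa=\operatorname{div}(AG)+G\cdot AG+q\cdot G+m$. Averaging over $\mathcal C$ gives

$$\kappa(\xi)\ge a_1|\xi|^2+\bar m,\tag{10}$$

where $\bar m$ is the mean of $m$. By comparison with $E_\xi$, for any cell $Q$ and any $y\in\overline Q$,

$$P_t\mathbf 1_Q(x)\le C_\Lambda\,e^{-\xi\cdot(x-y)+\kappa(\xi)t},\qquad|\xi|\le\Lambda.\tag{11}$$

We next define a continuous *linear speed* $c_0(n)>0$ and exponents $\lambda_n$.

- If $m\not\equiv0$, set $c_0(n)=\min_{\lambda>0}\kappa(\lambda n)/\lambda$, and let $\lambda_n$ be a minimizer. By (10), $\lambda_n$ stays in a compact subset of $(0,\infty)$.
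- If $m\equiv0$, then $\kappa(0)=0$, and $\nabla\kappa(0)=0$ by (10). Set $c_0\equiv c_1/2$, and choose $\lambda_n\equiv\lambda>0$ so small that $\kappa(\lambda n)\le c_0\lambda/2$ for all $n$.

In both cases $\kappa(\lambda_nn)\le\lambda_nc_0(n)$. Put $\|z\|_0=\max_nz\cdot n/c_0(n)$ and $\omega=\inf_n\lambda_nc_0(n)>0$. Taking $\xi=\lambda_nn$ in (11), with $n$ realizing $\|x-y\|_0$, we obtain

$$P_t\mathbf 1_Q(x)\le Ce^{-\omega(\|x-y\|_0-t)}\qquad\text{if }y\in\overline Q\text{ and }\|x-y\|_0\ge t.\tag{12}$$

### 3.2. Lower bounds along rays

In this subsection $m\not\equiv0$. We show that (11) is sharp up to a power of $t$, even for the nonlinear equation.

**Lemma 3.2.** *For each $\Lambda$ there is $K$ with the following property. Let $|\xi|\le\Lambda$, $v=\nabla\kappa(\xi)$ and $\gamma=\kappa(\xi)-\xi\cdot v$. Then, for $s\ge1$, $\tau\ge2$ and $y\in\mathbb R^N$,*

$$u(s+\tau,y+\tau v)\ge\tau^{-K}\min\{1,\ e^{\gamma\tau}u(s,y)\}.\tag{13}$$

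*Nonnegative solutions $w$ of the linearized equation satisfy $w(s+\tau,y+\tau v)\ge\tau^{-K}e^{\gamma\tau}w(s,y)$.*

*Proof.* All bounds below are uniform for $|\xi|\le\Lambda$. Let $E=e^{\xi\cdot y}E_\xi$. The product $Eh$ solves the linearized equation if and only if
$$\partial_th=\mathcal Mh:=\mathcal Lh+2AG\cdot\nabla h.$$
Differentiating $E$ in $\xi$ shows that the components of
$$\psi:=x-y-vt-\nabla_\xi\log\phi_\xi(x)$$
solve this equation.

The functions $a_{ij}=\nabla\psi_i\cdot A\nabla\psi_j$ are periodic. Let $D_{ij}$ be their means against the positive invariant density of $\mathcal M$. By the Fredholm alternative, there are periodic $\chi_{ij}$ with $\mathcal M\chi_{ij}=D_{ij}-a_{ij}$. The matrix $D$ is positive definite, because $\nabla(\zeta\cdot\psi)$ has Lebesgue mean $\zeta$ for each $\zeta\in\mathbb R^N$.

Let $\Theta(Y)=e^{-\beta|Y|^2}-e^{-\beta}$. Choosing first $\beta$ and then $K_0$ large, we get

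$$D_{ij}\Theta_{ij}-3|\nabla\Theta|\ge c\ \text{ for }\tfrac12\le|Y|\le\tfrac32,\qquad K_0\Theta+D_{ij}\Theta_{ij}-3|\nabla\Theta|\ge c\ \text{ for }|Y|\le\tfrac12.$$

Write $\xi=|\xi|\nu$ with $|\nu|=1$, and let $\sigma=\tau-1$. For $0\le t\le\sigma$, set

$$\varrho(t)^2=\varrho_0^2+\frac{t(\sigma-t)}\sigma,\qquad Y=\frac\psi\varrho-3\nu,\qquad h=\Theta(Y)+\varrho^{-2}\chi_{ij}(x)\Theta_{ij}(Y).$$

Then $|\varrho\varrho'|\le1/2$ and $\int_0^\sigma\varrho^{-2}dt\le C\log\tau$. If $\varrho_0$ is large, then $h\ge c$ for $|Y|\le1/2$ and $h<0$ for $|Y|\ge3/2$. Wherever $h>0$, we have

$$(\partial_t-\mathcal M)h=-\varrho^{-2}\big[\varrho\varrho'\,(Y+3\nu)\cdot\nabla\Theta+D_{ij}\Theta_{ij}\big]+O(\varrho^{-3})\le K_0\varrho^{-2}h,$$

after enlarging $\varrho_0$. Hence, for $a>0$,
$$z:=a\exp\Big(-\frac t\sigma-K_0\int_0^t\varrho^{-2}\Big)E\,h_+$$
is a compactly supported subsolution of $\partial_tz=\mathcal Lz+(m-1/\sigma)z$.

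On the support of $z$ we have $\nu\cdot\psi\ge3\varrho/2$. Thus $\xi\cdot(x-y-vt)\ge0$ there, and $E\le Ce^{\gamma t}$. Choose $a=c\,\tau^{-1}\min\{u(s,y),e^{-\gamma\tau}\}$, with $c$ small. Then $z\le Cc/\tau$, so $z$ is a subsolution of (1) by (6).

The support of $z(0,\cdot)$ lies within a bounded distance of $y$. So (9) gives $z(0,\cdot)\le u(s+\frac12,\cdot)$, and therefore $z(\sigma,\cdot)\le u(s+\tau-\frac12,\cdot)$. At the point $y+\sigma v+3\varrho_0\nu$ we have $z(\sigma,\cdot)\ge\tau^{-C}ae^{\gamma\tau}$. One more use of (9) proves (13). For $w$, take $a=c\,w(s,y)$ instead. ∎

**Lemma 3.3.** *(a) If $s\ge1$, $\eta\le1/2$ and $u(s,y)\ge\eta$, then $u(t,\cdot)\ge\mu$ on $B_{r_0}(y)$ for all $t\ge s+C\log(1/\eta)$.*

*(b) Nonnegative solutions of the linearized equation satisfy $w(s,y)\le Ce^{-\bar m(t-s)/2}w(t,y)$ for $1\le s\le t$.*

*Proof.* Apply Lemma 3.2 at a minimum point of $\kappa$, where $v=0$ and $\gamma\ge\bar m>0$. This gives (b), the range $t-s\le2$ being covered by (9).

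It also gives fixed $\tau_0$ and $\eta_1\in(0,1)$ such that $u(s'+\tau_0,y')\ge\min\{\eta_1,2u(s',y')\}$ for all $s'\ge1$ and all $y'$. By (9), $u(s+1,\cdot)\ge c\eta$ on $B_{r(\eta_1)}(y)$. After $C\log(1/\eta)$ iterations, $u\ge\eta_1$ on this ball, and (8) yields (a). ∎

## 4. Planar solutions

We return to the general case and build planar solutions which increase in time.

Let $z$ solve (1) in a ball $B_{r_1}$, with zero boundary values and datum $\mu\mathbf 1_{B_{r_0}}$. As $r_1\to\infty$, $z$ converges to the solution of the Cauchy problem. By Theorem 2.1(c), we can thus fix $r_1$ and $t_*$ so that $z(t_*)\ge z(0)$. Then $z(t+t_*)\ge z(t)$ for all $t\ge0$.

The function $\varphi=\sup_{0\le t\le t_*}z(t)$, extended by zero, satisfies $\mu\mathbf 1_{B_{r_0}}\le\varphi\le\mu'\mathbf 1_{B_{r_1}}$ for some $\mu'<1$. The solution issued from $\varphi$ lies, at time $s$, above $\sup_{s\le t\le s+t_*}z(t)\ge\varphi$.

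Let $V=V_n$ be the solution of (1) with datum
$$V(0,x)=\sup\{\varphi(x-k):\ k\in\mathcal Z,\ k\cdot n\le0\}.$$
It is nondecreasing in $t$, and

$$\mu\mathbf 1_{\{x\cdot n\le0\}}\le V(0,x)\le\mu'\mathbf 1_{\{x\cdot n\le r_1\}},\qquad V(t,x+k)\le V(t,x)\ \text{ if }k\in\mathcal Z,\ k\cdot n\ge0.\tag{14}$$

Since $r_0>2d$, it follows that

$$V(t)\ge\mu\text{ on }B_{r_0}(x)\quad\Longrightarrow\quad V(t)\ge\mu\text{ on }\{y\cdot n\le x\cdot n\}.\tag{15}$$

**Lemma 4.1.** *There is $C_*\ge1$ such that, for all $n$ and all $\eta\in(0,1/2]$:*

*(a) $V(t+C_*\log(2+t),x)\ge\mu$ if $t\ge0$ and $x\cdot n\le c_0(n)t$;*

*(b) if $t\ge1$ and $V(t,x)\ge\eta$, then $V(t+C_*\log(1/\eta),y)\ge\mu$ whenever $y\cdot n\le x\cdot n$;*

*(c) if $t\ge C_*\log(1/\eta)$ and $\eta\le V(t,x)\le1-\rho$, then $\partial_tV(t,x)\ge\eta^{C_*}$.*

*Proof.* **Proof of (a) and (b) when $m\not\equiv0$.** For $\xi=\lambda_nn$, the minimality of $\lambda_n$ gives $v\cdot n=c_0(n)$ and $\gamma=0$. If $x\cdot n\le c_0(n)t$, then $V(1,x-tv)\ge\mu$. So $V(1+t,x)\ge\mu t^{-K}$ for $t\ge2$, by (13), and Lemma 3.3(a) gives (a). The range $t\le2$ is covered by (8). Part (b) follows from Lemma 3.3(a) and (15).

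**Proof of (a) and (b) when $m\equiv0$.** Part (a) follows from (8). For (b), choose $\eta_0\in(\theta,\mu)$ so close to $\theta$ that $f(x,u)\le c_0\lambda u/2$ for $0\le u\le\eta_0$. We claim that

$$V(t,x)\ge\eta_0\quad\Longrightarrow\quad V(t+C)\ge\mu\text{ on }B_{r_0}(x).\tag{16}$$

Otherwise there are $n_j\to n$, $t_j$ and $x_j$ with $V_{n_j}(t_j,x_j)\ge\eta_0$ and $\inf_{B_{r_0}(x_j)}V_{n_j}(t_j+j)<\mu$. Translate by $t_j$ and by lattice vectors, extract a limit, and then let time tend to infinity. We obtain a stationary solution $p\not\equiv1$ with $\sup p\ge\eta_0$, such that $p(\cdot+k)\le p$ for all $k\in\mathcal Z$ with $k\cdot n>0$.

Fix $e\in\mathcal Z$ with $e\cdot n>0$. The functions $p(\cdot-je)$ increase to a stationary solution $p_-$. It is periodic, because each $p(\cdot+k)$ lies between $p(\cdot+j_0e)$ and $p(\cdot-j_0e)$ for some $j_0$. Since $\mathcal Lp_-\le0$, it is constant, and $p_-\ge\eta_0>\theta$ forces $p_-\equiv1$. Hence $p\ge\mu$ on a ball of radius $r_0$, and $p\equiv1$ by (8). This contradiction proves (16).

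Let $X(t)=\sup\{x\cdot n:V(t,x)\ge\eta_0\}$, which is finite and nondecreasing. By (16) and (8), $X(s)\le X(t)-c_0(t-s)+C$ for $0\le s\le t$. Fix $t$. For $C'$ large, we have $V<\eta_0$ in the region
$$\{(s,y):\ 0\le s\le t,\ y\cdot n\ge X(t)-c_0(t-s)+C'\},$$
and $V=0$ on its initial section. Comparison in this region with $C\phi_{\lambda n}(y)e^{-\lambda(y\cdot n-X(t)+c_0(t-s))}$ gives
$$V(t,y)\le Ce^{-\lambda(y\cdot n-X(t))}.$$
Thus $V(t,x)\ge\eta$ implies $x\cdot n\le X(t)+C\log(1/\eta)$. Now (16), (8) and (15) give (b).

**Proof of (c).** Let $C$ be the constant just obtained in (b), and let $s=t-C\log(2/\eta)$. If $C_*$ is large, then $s\ge1$. Since $V(t,x)<\mu$, part (b) gives $V(s,x)<\eta/2$. Hence $\partial_tV(s',x)\ge\eta/(2C\log(2/\eta))$ for some $s'\in(s,t)$. Apply (9) to $\partial_tV$ between the times $s'$ and $t$. ∎

## 5. Finite-time speeds and the main barrier

From now on $\tau\ge\tau_*$, where $\tau_*$ is a large constant, and $\eta:=\tau^{-3}$. We define

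$$c_\tau(n):=\min\{c\ge c_0(n):\ V_n(\tau,x)\le\eta/2\text{ whenever }x\cdot n\ge c\tau\}.$$

**Lemma 5.1.** *If $u(t)\ge\mu$ on $\{x\cdot n\le b\}$, then*
$$u(t+s)\ge\frac{1+\mu}2\quad\text{on }\{x\cdot n\le b+c_\tau(n)\tau\},\quad\text{for all }s\ge\tau+C\log\tau.$$
*Moreover, $c_\tau(n)\le c^*(n)+C\tau^{-1}\log\tau$ and $c_0(n)\le c^*(n)$.*

*Proof.* We first show that $V_n(\tau+C\log\tau)\ge\mu$ on $\{x\cdot n\le c_\tau(n)\tau\}$. If $c_\tau(n)=c_0(n)$, this is Lemma 4.1(a). Otherwise $V_n(\tau,x)>\eta/2$ at some point with $x\cdot n\ge c_\tau(n)\tau-1$, and we use Lemma 4.1(b) and (8).

By (8) and (14), $u(t+C)\ge V_n(0,\cdot-k)$ for some $k\in\mathcal Z$ with $k\cdot n\ge b$. Comparison and (8) give the first assertion.

Iterating it and using Theorem 2.1(a), we get $c_\tau(n)\tau\le c^*(n)(\tau+C\log\tau)$. The last inequality follows by letting $\tau\to\infty$. ∎

The next proposition is the core of the paper.

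**Proposition 5.2 (Main barrier).** *There are constants $M$ and $K\ge1$ with the following property. Let $u$ be a solution of (1), and let $S:\mathbb R^N\to\mathbb R$ satisfy:*

*(B1) $S(x)-S(y)\le(1-1/\tau)\|x-y\|_0$ for all $x,y$;*

*(B2) for each $x_0$ there is a direction $n$ such that*
$$S(x)>S(x_0)-\tau+K\log\tau\quad\text{if }|x-x_0|\le M\tau\text{ and }(x-x_0)\cdot n\ge-c_\tau(n)\tau;$$

*(B3) $e^{t/\tau^2}P_{t-1}u(1)(x)\le e^{-\tau^{3/2}}$ whenever $1\le t\le S(x)+\tau$.*

*Then $u(t,x)\le\eta$ whenever $1\le t\le S(x)$.*

*Proof.* Let $\ell=K_1\log\tau$ and $\sigma_0=K_2\log\tau$, where $K_1$ and then $K_2\ge K_1$ are chosen below. Set
$$K=K_2+1,\qquad M=M_0+\max c_0,\qquad\tau'=\frac{\tau-\sigma_0}{1+1/\tau}.$$
Then $\tau/2\le\tau-K\log\tau\le\tau'\le\tau-\ell$.

For $t\le1+\tau$, the conclusion follows from (7) and (B3). We argue by induction with time step $\tau'$. Let $1+\tau<t_0\le S(x_0)$, and assume that the conclusion holds up to the time $t_1:=t_0-\tau'$. We must show that $u(t_0,x_0)\le\eta$.

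Take $n$ from (B2) and put $b=x_0\cdot n-c_\tau(n)\tau$. Then

$$S>t_1\quad\text{on}\quad B_{M\tau}(x_0)\cap\{x\cdot n\ge b\}.\tag{17}$$

**Step 1: a global linear majorant.** Let $w$ be given by Duhamel's formula for

$$\partial_tw=\mathcal Lw+(m+\tau^{-2})w+L_f\mathbf 1_{\{S(x)<t\le t_1\}},\qquad w(1)=u(1).$$

If $1\le t\le\min\{t_1,S(x)\}$, then $u\le\eta$, so $f(x,u)\le(m+\tau^{-2})u$ by (6). Elsewhere $f\le L_f$. Therefore $u(t_1)\le w(t_1)$ in $\mathbb R^N$. The source vanishes after the time $t_1$.

**Step 2: $w$ is tiny ahead of a plane moving at the linear speed.** We claim that

$$w(t,x)\le\eta^{C_*+1}\quad\text{if}\quad t_1\le t\le t_0,\quad|x-x_0|<M_0\tau,\quad x\cdot n\ge b+c_0(n)(t-t_1+\ell).\tag{18}$$

Fix such a point $(t,x)$, and put $\varrho=t-t_1+\ell\le\tau$. Every $x'$ with $\|x-x'\|_0\le\varrho$ lies in the set (17), so $S(x')>t_1$. In particular $S(x)>t-\tau$. By (B3), the initial datum contributes at most $e^{-\tau^{3/2}}$ to $w(t,x)$.

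Now let $(s,y)$ be a source point, so that $S(y)<s\le t_1$. Then $\|x-y\|_0>\varrho$. Let $x'$ be the point of the segment $[y,x]$ with $\|x-x'\|_0=\varrho$. By (B1),
$$t_1-s<S(x')-S(y)\le(1-1/\tau)(\|x-y\|_0-\varrho).$$
Adding $t-t_1=\varrho-\ell$, we obtain
$$t-s\le(1-1/\tau)\|x-y\|_0+1-\ell.$$
In particular $t-s\le\|x-y\|_0$, and (12) applies. Summing over cells and integrating in $s$, we see that the source contributes at most

$$C\sum_{k\in\mathcal Z}(1+\|x-k\|_0)\exp\Big(-\omega\ell-\Big(\frac\omega\tau-\frac1{\tau^2}\Big)\|x-k\|_0\Big)\le C\tau^{N+1}e^{-\omega\ell}.$$

This proves (18) once $K_1$ is large.

**Step 3: a local supersolution.** Choose $k\in\mathcal Z$ with $b-2d\le k\cdot n\le b$, and set

$$\overline u(t,x)=V_n\big(\sigma_0+(1+1/\tau)(t-t_1),\,x-k\big)+w(t,x),\qquad t_1\le t\le t_0.$$

Write $V$ and $\partial_tV$ for the values of $V_n$ and $\partial_tV_n$ at this argument. We take $K_2$ so large that Lemma 4.1(c) applies for times larger than $\sigma_0$, and that Lemma 4.1(a) gives
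$$V\ge\mu\quad\text{whenever}\quad x\cdot n\le b+c_0(n)(t-t_1+\ell).$$
In $(t_1,t_0]\times B_{M_0\tau}(x_0)$, we compute

$$\partial_t\overline u-\mathcal L\overline u-f(x,\overline u)=\tau^{-1}\partial_tV+(m+\tau^{-2})w+f(x,V)-f(x,V+w).$$

If $V\ge1-\rho$, this is nonnegative, because $f$ is nonincreasing on $[1-\rho,\infty)$. If $V<1-\rho<\mu$, then (18) applies, and there are two cases.

- If $V\le\eta$, then (6) gives $f(x,V+w)-f(x,V)\le(m+C\eta)w\le(m+\tau^{-2})w$.
- If $V>\eta$, then Lemma 4.1(c) gives $\tau^{-1}\partial_tV\ge\tau^{-1}\eta^{C_*}\ge L_fw$.

So $\overline u$ is a supersolution, and $\overline u(t_1)\ge w(t_1)\ge u(t_1)$. By Lemma 3.1 and the choice of $\tau'$,
$$u(t_0,x_0)\le V_n(\tau,x_0-k)+w(t_0,x_0)+e^{-\tau}.$$
The first term is at most $\eta/2$, since $(x_0-k)\cdot n\ge c_\tau(n)\tau$. Estimate (18) applies to the second, since $c_\tau(n)\tau\ge c_0(n)(\tau'+\ell)$. Hence $u(t_0,x_0)\le\eta$. ∎

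**Proposition 5.3 (Convergence of speeds).** *We have $|c_\tau(n)-c^*(n)|\le C\tau^{-1}\log\tau$, uniformly in $n$.*

*Proof.* One inequality is in Lemma 5.1. For the other, apply Proposition 5.2 to $u=V_n$, with
$$S(x)=\frac{x\cdot n}{\hat c}-\tau^2,\qquad\hat c=\frac{c_\tau(n)}{1-2K\tau^{-1}\log\tau}\ge(1+1/\tau)\,c_0(n).$$
Conditions (B1) and (B2) are immediate.

By (7), (14) and comparison with $E_{\lambda_nn}$, we have $P_{t-1}V_n(1)(x)\le Ce^{-\lambda_n(x\cdot n-c_0(n)t)}$. For $1\le t\le S(x)+\tau$, this is at most $Ce^{-\omega(t/\tau+\tau^2-\tau)}$, which gives (B3).

Thus $V_n\le\eta$ for $t\ge1$ and $x\cdot n\ge\hat c(t+\tau^2)$. Theorem 2.1(a) then gives $c^*(n)\le\hat c$. ∎

## 6. The lower spreading estimate

We treat Theorems 2.2 and 2.3 together. In this section and the next, $g$ is the obstacle of either theorem, $T=T_g$, and

$$R:=\frac{\tau^2}{\log\tau},\qquad\alpha:=K'\,\frac{\log\tau}\tau,$$

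where $K'$ is a large constant. For a given point $x$, the choice

$$\tau=\max\big\{\tau_*,\ (2+T(x))^{1/3}\log^{2/3}(2+T(x))\big\}\quad\text{gives}\quad\alpha T(x)+R\le C\mathcal R(T(x)).\tag{19}$$

*Proof of (3).* For $k\in\mathcal Z$, define the true arrival time
$$\mathcal T(k):=\inf\{t\ge0:\ u(s,\cdot)\ge\mu\text{ on }B_{r_0}(k)\text{ for all }s\ge t\}.$$
By (8), $\mathcal T(k)\le\mathcal T(k')+C(1+|k-k'|)$. We show that a regularization of $\mathcal T$ is nearly admissible and nearly below $g$.

**Step 1: the obstacle.** We claim that

$$\mathcal T(k)\le g(x)+C\log(2+g(x))\qquad\text{if }|k-x|\le d.\tag{20}$$

In Theorem 2.2(i), this follows from (8).

In Theorem 2.3, the time $t=g(x)$ is finite by Lemma 3.3(b), and $w(t,x)\ge1$. If $t\le2$, then $u(t,x)\ge c$ by (7), and (20) follows from Lemma 3.3(a) and (8).

Let now $t>2$. By (7) and (9), $w(1,\cdot)\le Cu(2,y)$ on $y+\mathcal C$, for each $y\in\mathcal Z$. Hence (11) gives
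$$1\le w(t,x)\le C\sum_{y\in\mathcal Z}u(2,y)\,e^{-\xi_y\cdot(x-y)+\kappa(\xi_y)t}$$
for any bounded family $(\xi_y)$.

For $|x-y|\ge C_1t$, take $\xi_y=(x-y)/|x-y|$. If $C_1$ is large, these terms contribute at most $1/2$. For the other $y$, let $\xi_y$ minimize $\kappa(\xi)-\xi\cdot(x-y)/t$. By (10), these $\xi_y$ are bounded, and $\nabla\kappa(\xi_y)=(x-y)/t$.

There are at most $Ct^N$ terms of the second kind. So one of them satisfies $u(2,y)e^{\gamma t}\ge ct^{-N}$, in the notation of Lemma 3.2. That lemma gives $u(2+t,x)\ge t^{-C}$, and (20) follows again from Lemma 3.3(a) and (8).

**Step 2: the differential inequality.** Define the continuous function
$$\mathcal T^R(x):=\max_{k\in\mathcal Z}\Big\{\mathcal T(k)-\frac{|k-x|^2}{2R}\Big\}.$$
We claim that $\mathcal T^R/(1+\alpha)$ is admissible.

Let a smooth function with gradient $p$ touch $\mathcal T^R$ from above at $y_0$, and let $k_0$ be a maximizer for $\mathcal T^R(y_0)$. Then $p=(k_0-y_0)/R$, and

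$$\mathcal T(k)\le\mathcal T(k_0)+p\cdot(k-k_0)+\frac{|k-k_0|^2}{2R},\qquad k\in\mathcal Z.\tag{21}$$

Suppose that $H(p)>1+\alpha$. Let $n=p/|p|$ and $b=k_0\cdot n+r_0-c_\tau(n)\tau$. The set
$$\Sigma=B_{(M_0+1)\tau}(k_0)\cap\{x\cdot n\le b\}$$
is nonempty. By Proposition 5.3, each of its points is within distance $d$ of some $k\in\mathcal Z$ with $(k-k_0)\cdot n\le-c^*(n)\tau+C\log\tau<0$.

Since $|p|>(1+\alpha)/c^*(n)$ and $\tau^2/R=\log\tau$, inequality (21) gives, for such $k$,
$$\mathcal T(k)<t_1:=\mathcal T(k_0)-(1+\alpha)\tau+C\log\tau.$$
Thus $t_1>0$ and $u(t_1)\ge\mu$ on $\Sigma$.

Compare $u$ with the solution equal to $\mu\mathbf 1_{\{x\cdot n\le b\}}$ at the time $t_1$. Lemmas 5.1 and 3.1 show that
$$u(t_1+\tau+C\log\tau)\ge\frac{1+\mu}2-e^{-\tau}\ge\mu\quad\text{on }B_{r_0}(k_0).$$
With (8), we get $\mathcal T(k_0)\le\mathcal T(k_0)-\alpha\tau+C\log\tau$, where $C$ does not depend on $K'$. This is impossible for $K'>C$, and the claim follows.

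**Step 3: conclusion.** If $|k-x|\le d$, then $\mathcal T^R(x)\le\mathcal T(k)+CR$. By (20), $\mathcal T^R\le(1+\alpha)g+CR$. So $(\mathcal T^R-CR)/(1+\alpha)$ is admissible and below $g$, hence below $T$. Therefore
$$\mathcal T(k)\le\mathcal T^R(k)\le(1+\alpha)T(k)+CR.$$
Now (3) follows from (2), (8) and (19). ∎

## 7. The upper spreading estimate

### 7.1. Proof of (4)

We first check that there is $\omega'>0$ such that

$$P_{t-1}u(1)(x)\le C(1+T(x))^Ne^{-\omega'(T(x)-t)},\qquad1\le t\le T(x).\tag{22}$$

By (7), the left side is at most $CP_tu_0(x)$. In Theorem 2.2(ii), every $y\in\Omega$ satisfies $\|x-y\|_0\ge\|x-y\|\ge T(x)$, by $c_0\le c^*$ and (2). We then sum (12) over the cells which meet $\Omega$. In Theorem 2.3, we have $w(g(x),x)\le C$ and $T\le g$, so (22) follows from Lemma 3.3(b).

We now apply Proposition 5.2 with
$$S:=(1-\alpha)T^R-K'R,\qquad T^R(x):=\max_{y\in\mathbb R^N}\Big\{T(y)-\frac{|x-y|^2}{2R}\Big\}.$$
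The function $T^R$ satisfies (2), and $T\le T^R\le T+CR$.

*Condition (B1)* follows from (2) and $\|\cdot\|\le\|\cdot\|_0$.

*Condition (B2).* Given $x_0$, let $y_0$ be a maximizer for $T^R(x_0)$, and let $p=(y_0-x_0)/R$. A paraboloid with gradient $p$ touches $T$ from above at $y_0$, so $H(p)\le1$. Moreover,
$$T^R(x)\ge T^R(x_0)+p\cdot(x-x_0)-\frac{|x-x_0|^2}{2R}.$$
Write $p=|p|n$ with $|n|=1$, so that $|p|\le1/c^*(n)$. For $x$ as in (B2), Lemma 5.1 gives $p\cdot(x-x_0)\ge-\tau-C\log\tau$. Hence
$$S(x)-S(x_0)\ge-(1-\alpha)(\tau+C\log\tau)\ge-\tau+(K'-C)\log\tau.$$
This is (B2) when $K'>C+K$.

*Condition (B3).* For $K'$ large, $t\le S(x)+\tau$ implies $t\le(1-\alpha)T(x)-R$. By (22),
$$e^{t/\tau^2}P_{t-1}u(1)(x)\le C(1+T(x))^Ne^{-(\omega'\alpha-\tau^{-2})T(x)}e^{-\omega'R}\le C\tau^Ne^{-\omega'R}\le e^{-\tau^{3/2}}.$$

Proposition 5.2 now gives $u(t,x)\le\tau^{-3}$ for $1\le t\le(1-\alpha)T(x)-K'R$. Taking $\tau_*^{-3}\le\delta$ and using (19), we obtain (4). This completes the proofs of Theorems 2.2 and 2.3. ∎

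### 7.2. Level sets and the sharp interface limit

By (2) and maximality,

$$\Omega\subset\Omega'\subset\Omega+B_D\quad\Longrightarrow\quad T_{\Omega'}\le T_\Omega\le T_{\Omega'}+CD.\tag{23}$$

*Proof of Corollary 2.4.* By Theorem 2.2 and (23), for large $t$,
$$\{T_\Omega\le t-C\mathcal R(t)\}\subset\{u(t,\cdot)>\lambda\}\subset\{T_\Omega\le t+C\mathcal R(t)\}.$$
It remains to compare the sublevel sets of $T_\Omega$. Suppose that $T_\Omega>t\ge0$ on $\overline B_a(x)$. This ball does not meet $\Omega$. Inside it, replace $T_\Omega$ by
$$\max\{T_\Omega,\ t+(a-|\cdot-x|)/\max c^*\}.$$
The result is admissible and vanishes on $\Omega$. By maximality, $T_\Omega(x)\ge t+a/\max c^*$. Hence $\{T_\Omega\le t+s\}$ lies within distance $Cs$ of $\{T_\Omega\le t\}$, and the corollary follows. ∎

*Proof of Corollary 2.5.* We have $T_{\Omega/\varepsilon}(x/\varepsilon)=T_\Omega(x)/\varepsilon$, so Theorem 2.2(ii) gives the convergence to $0$.

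Let $(F_j)$ be a compact exhaustion of $\Omega$. For each $j$ and small $\varepsilon$, Theorem 2.2(i) applies to $F_j/\varepsilon$. The functions $T_{F_j}\ge T_\Omega$ decrease locally uniformly to an admissible function which vanishes on $\Omega$, hence to $T_\Omega$. This gives the convergence to $1$.

For the rate, let $\mu_0>\theta$ be a lower bound for the datum on $\Omega$. Apply Theorem 2.2(i) to $F/\varepsilon$, where $F=\{x:B_{\varepsilon r(\mu_0)}(x)\subset\Omega\}$. Since $\Omega$ is Lipschitz, $\Omega\subset F+B_{C\varepsilon}$. We conclude by (23) and the bound $\varepsilon\mathcal R(C/\varepsilon)\le C'(\varepsilon|\log\varepsilon|)^{1/3}$. ∎

## 8. Nonconvex speeds

*Proof of Theorem 2.6.* It is enough to treat $N=2$, since $f$ may be taken independent of the other variables. The medium consists of very reactive squares separated by nearly inert corridors. As in two-neighbor bootstrap percolation, a square is ignited much faster by two burnt neighbors than by one.

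For a small $\epsilon>0$, set
$$\tau_1=(8\epsilon)^{-2},\qquad\tau_2=\epsilon^{-3/2},\qquad\beta=\epsilon e^{-\tau_1},\qquad L=\tau_1+\log(4/\beta).$$
Let $Q_{ij}=(iL,jL)+[2,L-2]^2$. Let $0\le a\le1$ be smooth and $L$-periodic in both variables. We require $a=1$ within distance $1/2$ of the squares $Q_{ij}$, and $a=0$ within distance $1$ of the lines $x_1\in L\mathbb Z$ and $x_2\in L\mathbb Z$.

Let $f_0$ be smooth, zero on $[0,1-\epsilon]$ and positive on $(1-\epsilon,1)$, with $f_0(1)=0>f_0'(1)$. We take
$$f(x,u)=(Ba(x)+\nu)\big(f_0(u)+\nu u(1-u)\big).$$
The large constant $B$ is fixed in Step 2. We then choose $\nu>0$ so small that

$$f(x,u)\le(\epsilon/\tau_1)\,u\qquad\text{whenever }a(x)=0\text{ or }u\le1-\epsilon.\tag{24}$$

**Step 1: the axes are slow.** Put $y=x_1-jL+1$, and suppose that $u(j\tau_1,x)\le\beta e^{-y}$ for $y>0$. For $0<s\le\tau_1$ and $y\ge0$, let
$$\overline u=e^{\epsilon s/\tau_1}\Big[\operatorname{erfc}\Big(\frac y{2\sqrt s}\Big)+\beta e^{s-y}\Big].$$
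For $y\le2$ we have $a=0$. For $y\ge2$ we have $\overline u\le e^\epsilon(\operatorname{erfc}(8\epsilon)+\epsilon)\le1-\epsilon$. By (24), $\overline u$ is a supersolution. It also exceeds $1$ at $y=0$.

Since $\operatorname{erfc}(y/(2\sqrt s))\le e^{s-y}$, comparison gives
$$u((j+1)\tau_1,x)\le4e^{\tau_1-y}=\beta e^{-(y-L)}\qquad\text{for }y>0.$$
By induction and Theorem 2.1(a), $H(e_1)\le L/\tau_1$. Likewise $H(e_2)\le L/\tau_1$.

**Step 2: a square burns quickly.** Call $Q_{ij}$ *burnt* at time $t$ if $u\ge1-\epsilon/4$ on $Q_{ij}$ at all later times. We claim that, for $B$ large, if $u(t)\ge1-\epsilon/2$ on a unit disc contained in $Q_{ij}$, then $Q_{ij}$ is burnt at time $t+1$.

Apply Theorem 2.1(c) to $\partial_tv=\Delta v+f_0(v)$, and approximate by Dirichlet problems. We find $r<r'$ and $t_*$ such that the Dirichlet solution in $B_{r'}$ with datum $(1-\epsilon/2)\mathbf 1_{B_r}$ exceeds $1-\epsilon/4$ on $B_{2r}$ for $t_*\le t\le2t_*$.

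Divide lengths by $\sqrt B$ and times by $B$. If $r'/\sqrt B\le1/2$, the rescaled function is a subsolution of (1) when centered at any point of $Q_{ij}$. Repeated comparison covers $Q_{ij}$ in a time $O(L/\sqrt B)$, and keeps it covered afterwards. This proves the claim.

**Step 3: the diagonal is fast.** Suppose that $Q_{-1,0}$, $Q_{0,-1}$ and $Q_{-1,-1}$ are burnt at time $t$. Let $x$ belong to the unit disc centered at $(4,4)$. Since $1-u$ is a subsolution of the heat equation,
$$1-u(t+\tau_2,x)\le\epsilon/4+\Pi,$$
where $\Pi$ is the probability that a Brownian motion generated by $\Delta$ and started at $x$ avoids the three squares up to the time $\tau_2$. Set $\ell=\epsilon^{-1/8}$. Such a path does one of the following.

- It leaves $(-L/2,L/2)^2$. This has probability at most $Ce^{-cL^2/\tau_2}$.
- It stays in $\{x_1>-\ell,\ x_2>-\ell\}$. By the reflection principle and the independence of the coordinates, this has probability at most $C\ell^2/\tau_2$.
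- It reaches $\{x_1=-\ell\}$ or $\{x_2=-\ell\}$ inside $(-L/2,L/2)^2$. When the corresponding coordinate first equals $-\ell/2$, the path is in a corridor of width $4$. It must then travel a distance $\ell/2-2$ along this corridor without touching its sides. This has probability at most $Ce^{-c\ell}$.

Thus $\Pi=O(\epsilon^{5/4})\le\epsilon/4$. By Step 2, $Q_{00}$ is burnt at time $t+\tau_2+1$.

Start from the datum $(1-\epsilon/2)\mathbf 1_{\{x_1+x_2\le2L\}}$. By induction, all the squares with $i+j\le l$ are burnt at time $1+l(\tau_2+1)$. Theorem 2.1(a) gives $H(e_1+e_2)\ge L/(\tau_2+1)$. Since $\tau_1/\tau_2\to\infty$ as $\epsilon\to0$, the theorem follows. ∎

## References

[1] M. Alfaro and T. Giletti, *Varying the direction of propagation in reaction-diffusion equations in periodic media*, arXiv:1502.00209.

[2] M. Alfaro and T. Giletti, *Asymptotic analysis of a monostable equation in periodic media*, arXiv:1503.03975.

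[3] D. G. Aronson and J. Serrin, *Local behavior of solutions of quasilinear parabolic equations*, Arch. Ration. Mech. Anal. 25 (1967).

[4] H. Berestycki and F. Hamel, *Front propagation in periodic excitable media*, Comm. Pure Appl. Math. 55 (2002).

[5] L. Caffarelli, K.-A. Lee and A. Mellet, *Homogenization and flame propagation in periodic excitable media: the asymptotic speed of propagation*, Comm. Pure Appl. Math. 59 (2006).

[6] I. Capuzzo-Dolcetta and H. Ishii, *On the rate of convergence in homogenization of Hamilton–Jacobi equations*, Indiana Univ. Math. J. 50 (2001).

[7] M. G. Crandall and P.-L. Lions, *Two approximations of solutions of Hamilton–Jacobi equations*, Math. Comp. 43 (1984).

[8] W. Ding and T. Giletti, *Admissible speeds in spatially periodic bistable reaction-diffusion equations*, Adv. Math. 389 (2021).

[9] P. C. Fife and J. B. McLeod, *The approach of solutions of nonlinear diffusion equations to travelling front solutions*, Arch. Ration. Mech. Anal. 65 (1977).

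[10] J. Gärtner and M. I. Freidlin, *The propagation of concentration waves in periodic and random media*, Dokl. Akad. Nauk SSSR 249 (1979).

[11] H. Guo, F. Hamel and L. Rossi, *Reaction-diffusion equations in periodic media: spreading speeds and spreading sets*, arXiv:2609.18795.

[12] F. Hamel, J. Nolen, J.-M. Roquejoffre and L. Ryzhik, *The logarithmic delay of KPP fronts in a periodic medium*, J. Eur. Math. Soc. 18 (2016).

[13] F. Hamel and L. Roques, *Fast propagation for KPP equations with slowly decaying initial conditions*, J. Differential Equations 249 (2010).

[14] J. Lin and A. Zlatoš, *Stochastic homogenization for reaction-diffusion equations*, Arch. Ration. Mech. Anal. 232 (2019).

[15] A. J. Majda and P. E. Souganidis, *Large scale front dynamics for turbulent reaction-diffusion equations with separated velocity scales*, Nonlinearity 7 (1994).

[16] J. Qian, T. Sprekeler, H. V. Tran and Y. Yu, *Optimal rate of convergence in periodic homogenization of viscous Hamilton–Jacobi equations*, Multiscale Model. Simul. 22 (2024).

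[17] L. Rossi, *The Freidlin–Gärtner formula for general reaction terms*, Adv. Math. 317 (2017).

[18] H. F. Weinberger, *On spreading speeds and traveling waves for growth and migration models in a periodic habitat*, J. Math. Biol. 45 (2002).

[19] Y. P. Zhang and A. Zlatoš, *Quantitative homogenization for combustion in random media*, Ann. Inst. H. Poincaré C 40 (2023).

[20] A. Zlatoš, *Propagation of reactions in inhomogeneous media*, Comm. Pure Appl. Math. 70 (2017).

[21] A. Zlatoš, *Virtual linearity for KPP reaction-diffusion equations*, arXiv:2202.07743.
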